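\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Quantized distance via correspondences]{Quantized Gromov-Hausdorff
distance via correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87; Secondary 46L07, 53C23}
\keywords{Quantized metric space, matrix state, correspondence, ultraproduct}

\begin{abstract}
We give a short proof of Wu's theorem that quantized Gromov-Hausdorff distance
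vanishes exactly on completely isometric pairs and is a complete metric on the
complete isometry classes. The distance is expressed through correspondences
between matrix states, which can be composed and passed to the limit as plain
sets. Beyond the basic properties of operator systems, the proof uses only
compactness and the scalar Hahn-Banach theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Connes observed that a Dirac operator determines a metric on a state space
\cite{co}. From this observation Rieffel developed compact quantum metric spaces
and a Gromov-Hausdorff distance between them \cite{ri2}. Kerr extended the
distance to operator systems by using matrix states \cite{ker}.

Wu placed a Lipschitz seminorm on every matrix level as well \cite{wu1,wu2}, and
defined a distance $\dist_{NC}$ for the resulting quantized metric spaces. The
main result of \cite{wu3} is that $\dist_{NC}$ is a complete metric on their
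complete isometry classes. It comprises the triangle inequality, the equivalence
of distance zero with complete isometry, and completeness. We prove all three
statements here, with Wu's definitions and without additional hypotheses. The
applications in the last two sections of \cite{wu3} are not revisited.

For distance zero, Wu constructs isometries between the matrix state spaces,
shows that they are matrix affine, and returns to the operator systems through
Webster-Winkler duality \cite{wewi} and an operator bipolar theorem. For
completeness, Wu builds a matrix Lip-norm on a subspace of an infinite direct
sum, using the matrix bipolar and Krein-Milman theorems \cite{efwi,wewi}, and
then takes a quotient. Other methods are known for related distances, which do
not involve matrix seminorms. Li \cite{li2} and Kerr and Li \cite{keli}
amalgamate ambient spaces and take limits of embeddings. Latr\'emoli\`ere
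\cite{lat} obtains a map as a limit of target sets and then verifies its
algebraic properties. Guido and Isola \cite{guis} prove completeness by an
ultraproduct, using uniform covering estimates and a description of its dual.

Our proof is organized around correspondences between matrix states. A
correspondence need not be convex or closed, and its levels need not be related.
The triangle inequality thus reduces to composing relations. At distance zero, a
limit of correspondences represents both spaces in one product of matrix
algebras, where their Lipschitz balls coincide; the resulting map is a complete
order isomorphism by construction. The same limit, applied to a Cauchy sequence,
gives at once the compactness of the ultraproduct and the convergence to it. No
matrix convexity theory, amalgamation or extension theorem for completely
positive maps is needed, and no result about quantum metric spaces is assumed.

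Several ingredients are borrowed. Correspondences are a standard tool for metric
spaces \cite[Theorem 7.3.25]{bbi}. Proposition \ref{formula} is a weighted,
matrix-level relative of the description of Kerr's distance by Lipschitz balls
in \cite[Theorem 3.7]{keli}, which follows \cite{li1}, and half of its proof is
Rieffel's bridge construction \cite[\S5]{ri2}. Two commutative algebras are
represented on a correspondence in \cite[\S3]{li2}. Taking a limit of partners
of a fixed element is the idea behind the target sets of \cite{lat}. Our limit
space is a matrix version of the Lip-ultraproduct of \cite{guis}.

Sections \ref{s2} and \ref{s3} collect notation and a compactness criterion.
Section \ref{s4} introduces correspondences and derives the triangle inequality.
Distance zero is the subject of Section \ref{s5}, and completeness that of
Section \ref{s6}.

\section{Preliminaries}\label{s2}

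By the Choi-Effros theorem \cite[Theorem 4.4]{chef}, a matrix order unit space
may be identified with an {\it operator system}, that is, a self-adjoint
subspace $\cV\subseteq\mathcal B(\mathcal H)$ containing $1$. It need not be
closed, and $\bar\cV$ denotes its norm closure. For a linear map $\varphi$ and
$a\in M_r(\cV)$ we put $\varphi_r(a)=[\varphi(a_{ij})]$.

Let $CS_n(\cV)$ be the set of unital completely positive maps $\cV\to M_n$,
called {\it matrix states}. They are self-adjoint and completely contractive
\cite{pau}, and they extend uniquely to $\bar\cV$. The set $CS_n(\cV)$ is
convex, and it is compact in the {\it BW-topology} of pointwise convergence on
$\cV$, or equivalently on $\bar\cV$. Compressions to finite-dimensional
subspaces of $\mathcal H$ are matrix states. Hence the matrix states determine
the order and the norm of each $M_r(\bar\cV)$. The norm of an operator is at
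most twice its numerical radius, and applying this to each entry gives
\begin{equation}\label{radius}
\|a\|\le 2r^2\sup\{\|\varphi_r(a)\|:\varphi\in CS_1(\cV)\},
\qquad a\in M_r(\bar\cV).
\end{equation}

We fix a free ultrafilter $\cU$ on $\mathbb N$. Every sequence in a compact
Hausdorff space has a limit along $\cU$, unaffected by finitely many terms.
Sequences of elements and of maps are indexed by a superscript $k$. If
$\varphi=\lim_\cU\varphi^k$ in $CS_n(\cV)$ and $a=\lim_\cU a^k$ in the norm of
$M_r(\bar\cV)$, then complete contractivity gives
\begin{equation}\label{joint}
\varphi_r(a)=\lim_\cU\varphi^k_r(a^k).
\end{equation}

\section{Quantized metric space}\label{s3}

We take the word ``slip-norm'' from \cite{ri3}, but use only finite-valued
seminorms.

\begin{definition}\label{qms}
A {\it matrix slip-norm} on an operator system $\cV$ is a sequence
$\mathcal L=(L_r)$ of seminorms on the spaces $M_r(\cV)$ with $L_1(1)=0$ and
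\begin{gather*}
L_r(a^*)=L_r(a),\qquad L_s(\alpha a\beta)\le\|\alpha\|L_r(a)\|\beta\|,\\
L_{r+s}(a\oplus b)=\max\{L_r(a),L_s(b)\}
\end{gather*}
for $a\in M_r(\cV)$, $b\in M_s(\cV)$, $\alpha\in M_{s,r}$ and
$\beta\in M_{r,s}$. Put $B_r(\cV)=\{a\in M_r(\cV):L_r(a)<1\}$, and let
$\bar B_r(\cV)$ be its norm closure in $M_r(\bar\cV)$. The formula
\[
D_{L_n}(\varphi,\psi)=\sup\{\|\varphi_r(a)-\psi_r(a)\|:
r\in\mathbb N,\ a\in B_r(\cV)\}
\]
defines a metric on $CS_n(\cV)$ with values in $[0,\infty]$. If for every $n$
this metric gives the BW-topology and $L_n$ has null space $M_n(\mathbb C1)$,
then $\mathcal L$ is a {\it matrix Lip-norm} and $(\cV,\mathcal L)$ is a
{\it quantized metric space}.
\end{definition}

We write $L_r$ for the given seminorms on any space under discussion. The axioms
imply
\begin{equation}\label{entries}
\max_{i,j}L_1(a_{ij})\le L_r(a)\le\sum_{i,j}L_1(a_{ij}).
\end{equation}
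For $\omega\in CS_1(\cV)$ let $K_\omega=B_1(\cV)\cap\ker\omega$, so that
$B_1(\cV)=K_\omega+\mathbb C1$. Then
\begin{equation}\label{levelone}
D_{L_n}(\varphi,\psi)\le n^2\sup\{\|\varphi(v)-\psi(v)\|:v\in K_\omega\}.
\end{equation}
Indeed, let $f$ be one of the $n^2$ scalar entries of $\varphi-\psi$, and let
$a\in B_r(\cV)$. For unit vectors $\xi,\eta\in\mathbb C^r$ we have
$\xi^*f_r(a)\eta=f(\xi^*a\eta)$ and $\xi^*a\eta\in B_1(\cV)$. Since $f(1)=0$,
this gives $\|f_r(a)\|\le\sup_{K_\omega}|f|$, and we sum over the entries.

The next criterion is due to Rieffel \cite{ri1} and, for matrices, to Wu
\cite[Theorem 5.3]{wu1}. We include a proof.

\begin{lemma}\label{compact}
For a matrix slip-norm $\mathcal L$ on $\cV$ and $\omega\in CS_1(\cV)$, the
following are equivalent:
\begin{enumerate}
\item $\mathcal L$ is a matrix Lip-norm;
\item $CS_1(\cV)$ is totally bounded for $D_{L_1}$;
\item $K_\omega$ is totally bounded in norm.
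\end{enumerate}
When they hold, every norm-bounded sequence in $B_r(\cV)$ converges in norm
along $\cU$ to an element of $\bar B_r(\cV)$.
\end{lemma}

\begin{proof}
BW-compactness gives (1)$\Rightarrow$(2).

Assume (2). If two states were at infinite distance, so would be any two points
of the segment joining them, contrary to (2). So $D_{L_1}$ is finite, and hence
bounded. The functions $\varphi\mapsto\varphi(v)$, $v\in K_\omega$, are
$1$-Lipschitz and vanish at $\omega$. By the Arzel\`a-Ascoli theorem they are
totally bounded in the supremum norm, and \eqref{radius} gives (3).

Assume (3). If $L_1(v)=0$, the bounded set $K_\omega$ contains all multiples of
$v-\omega(v)1$, so $v\in\mathbb C1$. By \eqref{entries}, $L_n$ has null space
$M_n(\mathbb C1)$. A BW-convergent net of matrix states converges uniformly on
the totally bounded set $K_\omega$, hence for $D_{L_n}$ by \eqref{levelone}.
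Conversely, $D_{L_n}$-convergence implies pointwise convergence because
$B_1(\cV)$ spans $\cV$. This proves (1).

Finally, the entries of a bounded sequence in $B_r(\cV)$ lie in the sum of
$K_\omega$ and a bounded set of scalars. The sequence therefore lies in a
compact subset of $\bar B_r(\cV)$.
\end{proof}

\section{Quantized Gromov-Hausdorff distance}\label{s4}

Let $\cV$ and $\cW$ be quantized metric spaces. Call a matrix Lip-norm
$\mathcal Q=(Q_r)$ on $\cV\oplus\cW$ {\it admissible} if its quotient seminorms
on $M_r(\cV)$ and $M_r(\cW)$ are the given ones for every $r$. Equivalently, the
coordinate projections map $\{Q_r<1\}$ onto $B_r(\cV)$ and $B_r(\cW)$. Through
these projections, matrix states of $\cV$ and $\cW$ become matrix states of
$\cV\oplus\cW$. With $\dist_H$ denoting Hausdorff distance, Wu's distance is
\[
\dist_{NC}(\cV,\cW)=\inf_{\mathcal Q\text{ admissible}}\ \sup_{n\in\mathbb N}\
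n^{-2}\dist_H^{D_{Q_n}}\bigl(CS_n(\cV),CS_n(\cW)\bigr).
\]

\begin{definition}\label{corr}
Let $\cV$ and $\cW$ be operator systems with matrix slip-norms. A
{\it correspondence} between them is a sequence $C=(C_n)$ of sets
$C_n\subseteq CS_n(\cV)\times CS_n(\cW)$, each projecting onto both factors. For
$a\in M_r(\bar\cV)$ and $b\in M_r(\bar\cW)$ put
\[
N^C_r(a,b)=\sup\{n^{-2}\|\varphi_r(a)-\psi_r(b)\|:
n\in\mathbb N,\ (\varphi,\psi)\in C_n\}.
\]
We call $a$ and $b$ {\it $\delta$-partners} if $N_r^C(a,b)\le\delta$. The
{\it distortion} $\dis C\in[0,\infty]$ is the infimum of the $\delta$ such that,
for all $r$, every element of $B_r(\cV)$ has a $\delta$-partner in $B_r(\cW)$
and every element of $B_r(\cW)$ has a $\delta$-partner in $B_r(\cV)$.
\end{definition}

The seminorm $N^C_r$ is continuous, since $N_r^C(a,b)\le\|a\|+\|b\|$. So
$\dis C$ is unchanged if the partners are allowed to lie in $\bar B_r(\cW)$ and
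$\bar B_r(\cV)$. Since every state occurs in $C_1$, \eqref{radius} shows that
$\delta$-partners satisfy
\begin{equation}\label{bounded}
\|b\|\le 2r^2(\|a\|+\delta),\qquad \|a\|\le 2r^2(\|b\|+\delta).
\end{equation}

\begin{proposition}\label{formula}
For quantized metric spaces $\cV$ and $\cW$,
\[
\dist_{NC}(\cV,\cW)=\inf\{\dis C: C\text{ is a correspondence between $\cV$ and
$\cW$}\}.
\]
\end{proposition}

\begin{proof}
Suppose $\dist_{NC}(\cV,\cW)<\delta$. For a suitable admissible $\mathcal Q$,
the sets
\[
C_n=\{(\varphi,\psi)\in CS_n(\cV)\times CS_n(\cW):
D_{Q_n}(\varphi,\psi)\le n^2\delta\}
\]
form a correspondence. If $Q_r(a,b)<1$, then $a$ and $b$ are $\delta$-partners.
Admissibility therefore gives $\dis C\le\delta$.

Conversely, suppose $\dis C<\delta$, and put
\[
Q_r(a,b)=\max\{L_r(a),\,L_r(b),\,\delta^{-1}N_r^C(a,b)\}.
\]
Each map $(v,w)\mapsto\varphi(v)-\psi(w)$ is linear and self-adjoint and
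annihilates $(1,1)$, so $\mathcal Q$ is a matrix slip-norm. Because
$\dis C<\delta$, the ball $\{Q_r<1\}$ projects onto $B_r(\cV)$ and $B_r(\cW)$.
Pick $(\omega,\omega')\in C_1$. If $Q_1(v,w)<1$ and $\omega(v)=0$, then
$|\omega'(w)|<\delta$. Thus $(v,w)$ lies in the totally bounded set
$K_\omega\times(K_{\omega'}+\{\lambda1:|\lambda|<\delta\})$. By Lemma
\ref{compact}, $\mathcal Q$ is a matrix Lip-norm, and so it is admissible.
Finally $D_{Q_n}(\varphi,\psi)\le n^2\delta$ for $(\varphi,\psi)\in C_n$, whence
$\dist_{NC}(\cV,\cW)\le\delta$.
\end{proof}

\begin{theorem}\label{triangle}
The distance $\dist_{NC}$ is finite and symmetric, and it satisfies the triangle
inequality.
\end{theorem}

\begin{proof}
Symmetry is clear. Let $C$ be a correspondence between $\cV$ and $\cW$, and $C'$
one between $\cW$ and $\mathcal X$. Composing the relations $C_n$ and $C'_n$
gives a correspondence $C''$ between $\cV$ and $\mathcal X$ with
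\[
N_r^{C''}(a,c)\le N_r^C(a,b)+N_r^{C'}(b,c).
\]
So $\dis C''\le\dis C+\dis C'$, and Proposition \ref{formula} gives the triangle
inequality.

For finiteness take $C_n=CS_n(\cV)\times CS_n(\cW)$ and fix
$\omega\in CS_1(\cV)$. Given $a\in B_r(\cV)$, let
$b=[\omega(a_{ij})1]\in B_r(\cW)$. Applying \eqref{levelone} to $\varphi$ and
$\omega(\cdot)1_n$ gives $N_r^C(a,b)\le\sup_{v\in K_\omega}\|v\|$. The same
argument applies with $\cV$ and $\cW$ exchanged, so $\dis C<\infty$.
\end{proof}

\section{Distance zero}\label{s5}

The {\it closure} of a quantized metric space $\cV$ is the operator system
$\cV^c=\operatorname{span}\bar B_1(\cV)$ with the Minkowski functionals $L^c_r$
of the sets $\bar B_r(\cV)\subseteq M_r(\cV^c)$. (In \cite{wu3} it is reached by
taking the largest lower semicontinuous minorant of $\mathcal L$ and then its
closed extension. These steps close the unit balls first in $M_r(\cV)$ and then
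in $M_r(\bar\cV)$.) Since $\cV\subseteq\cV^c\subseteq\bar\cV$, the systems $\cV$
and $\cV^c$ have the same matrix states.

\begin{definition}
Quantized metric spaces $\cV$ and $\cW$ are {\it completely isometric} if there
is a unital complete order isomorphism $\Phi:\cV^c\to\cW^c$ with
$L^c_r\circ\Phi_r=L^c_r$ for all $r$, or equivalently with
$\Phi_r(\bar B_r(\cV))=\bar B_r(\cW)$ for all $r$.
\end{definition}

\begin{theorem}\label{zero}
Quantized metric spaces $\cV$ and $\cW$ satisfy $\dist_{NC}(\cV,\cW)=0$ exactly
when they are completely isometric.
\end{theorem}

\begin{proof}
Given such a $\Phi$, the pairs $(\psi\circ\Phi,\psi)$ form a correspondence for
which $a$ and $\Phi_r(a)$ are $0$-partners. Its distortion is $0$, and so is the
distance.

Conversely, suppose that the distance is $0$. Choose correspondences $C^k$ with
$\dis C^k<1/k$, and put
\[
C_n=\bigl\{\lim_\cU(\varphi^k,\psi^k):(\varphi^k,\psi^k)\in C^k_n
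\text{ for all }k\bigr\}.
\]
Either coordinate can be held constant, so $C$ is a correspondence. Define maps
$I$ and $J$ from $\bar\cV$ and $\bar\cW$ into the $C^*$-algebra
$\prod_n\prod_{(\varphi,\psi)\in C_n}M_n$ by
\[
I(v)=(\varphi(v))_{(\varphi,\psi)},\qquad J(w)=(\psi(w))_{(\varphi,\psi)}.
\]
Every matrix state occurs as a coordinate. Hence $I$ and $J$ are unital complete
order embeddings, isometric on each matrix level.

Let $a\in B_r(\cV)$, and let $b^k\in B_r(\cW)$ be a $(1/k)$-partner of $a$ for
$C^k$. The sequence $(b^k)$ is bounded by \eqref{bounded}, so
$b=\lim_\cU b^k\in\bar B_r(\cW)$ exists by Lemma \ref{compact}. For
$(\varphi,\psi)=\lim_\cU(\varphi^k,\psi^k)$ as in the definition of $C_n$,
\eqref{joint} gives
\[
\|\varphi_r(a)-\psi_r(b)\|=\lim_\cU\|\varphi^k_r(a)-\psi^k_r(b^k)\|
\le\lim_\cU n^2/k=0.
\]
Thus $I_r(a)=J_r(b)$. Since $J_r(\bar B_r(\cW))$ is closed, it contains
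$I_r(\bar B_r(\cV))$, and by symmetry
\[
I_r(\bar B_r(\cV))=J_r(\bar B_r(\cW)),\qquad r\in\mathbb N.
\]
Taking spans for $r=1$ gives $I(\cV^c)=J(\cW^c)$, and $\Phi=J^{-1}\circ I$ is
the required map.
\end{proof}

\section{Completeness}\label{s6}

By Theorems \ref{triangle} and \ref{zero}, $\dist_{NC}$ is a metric on the
complete isometry classes. To repeat the preceding argument for a Cauchy
sequence, we need a candidate limit and a dense set of its matrix states.

For a linear map $\varphi:\cV\to M_n$ and $a\in M_n(\cV)$, write
\[
\langle\varphi,a\rangle=\sum_{i,j}\varphi(a_{ij})_{ij}=e^*\varphi_n(a)e,
\qquad\text{where } e=\sum_ie_i\otimes e_i\in\mathbb C^n\otimes\mathbb C^n.
\]
If $\varphi\in CS_n(\cV)$, then $\langle\varphi,\cdot\rangle$ is a positive
functional and $\langle\varphi,\alpha\otimes1\rangle=\Tr\alpha$ for
$\alpha\in M_n$. The next lemma combines the Hahn-Banach theorem with the
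standard converse of this fact \cite[Chapter 6]{pau}, which we check directly.

\begin{lemma}\label{duality}
Let $\cV$ be an operator system, $a=a^*\in M_n(\cV)$ and $\epsilon>0$. There are
$\varphi\in CS_n(\cV)$ and $\alpha=\alpha^*\in M_n$ such that
$a\le\alpha\otimes1$ and $\Tr\alpha<\langle\varphi,a\rangle+\epsilon$.
\end{lemma}

\begin{proof}
For self-adjoint $b\in M_n(\cV)$ put
$p(b)=\inf\{\Tr\alpha:\alpha=\alpha^*,\ b\le\alpha\otimes1\}$. Then
$|p(b)|\le n\|b\|$ and $p$ is sublinear. Choose a real linear functional
$f\le p$ with $f(a)=p(a)$, and extend it complex linearly to $M_n(\cV)$. It is
positive because $p(b)\le0$ for $b\le0$. It satisfies
$f(\alpha\otimes1)=\Tr\alpha$ because $p(\pm\alpha\otimes1)=\pm\Tr\alpha$ for
self-adjoint $\alpha$. So $\varphi(v)=[f(e_{ij}\otimes v)]$, where the $e_{ij}$
are the matrix units, defines a unital map with $\langle\varphi,a\rangle=p(a)$.
For $c\in M_r(\cV)^+$ and $\xi_1,\dots,\xi_r\in\mathbb C^n$, the matrix
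$\gamma=[(\xi_s)_i]\in M_{r,n}$ satisfies
\[
\sum_{s,t}\xi_s^*\varphi(c_{st})\xi_t=f(\gamma^*c\gamma)\ge0.
\]
Hence $\varphi\in CS_n(\cV)$, and the definition of $p(a)$ provides $\alpha$.
\end{proof}

Let $(\cV_k)$ be any sequence of quantized metric spaces. Let $\cE$ be the space
of sequences $v=(v^k)$, $v^k\in\cV_k$, for which $\|v^k\|$ and $L_1(v^k)$ are
bounded. By \eqref{entries}, $M_r(\cE)$ has the same description in terms of
$M_r(\cV_k)$ and $L_r$. Put $\Sigma_n=\prod_kCS_n(\cV_k)$ and define
\[
q:\cE\to\prod_n\prod_{\sigma\in\Sigma_n}M_n,\qquad
q(v)=\bigl(\lim_\cU\sigma^k(v^k)\bigr)_\sigma.
\]
This map is linear, unital and self-adjoint, so $\cW=q(\cE)$ is an operator
system. The coordinate indexed by $\sigma\in\Sigma_n$ is a matrix state
$\hat\sigma\in CS_n(\cW)$. Give $\cW$ the quotient seminorms
\[
L_r(x)=\inf\bigl\{\sup_kL_r(b^k):b\in M_r(\cE),\ q_r(b)=x\bigr\}.
\]
They form a matrix slip-norm. Indeed, choosing lifts gives all the axioms except
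$L_{r+s}(x\oplus y)\ge\max\{L_r(x),L_s(y)\}$, and this follows by compressing to
the corners. Every element of $B_r(\cW)$ has a lift with all
$b^k\in B_r(\cV_k)$. Conversely, $q_r$ maps any norm-bounded sequence of
elements $b^k\in B_r(\cV_k)$ into $\{L_r\le1\}\subseteq\bar B_r(\cW)$.

\begin{lemma}\label{dense}
The set $\{\hat\sigma:\sigma\in\Sigma_n\}$ is BW-dense in $CS_n(\cW)$.
\end{lemma}

\begin{proof}
The set is convex. Suppose $\theta\in CS_n(\cW)$ lies outside its closure. On
the space of linear maps $\cW\to M_n$, the linear functionals continuous for
pointwise convergence are the $\langle\cdot,x\rangle$ with $x\in M_n(\cW)$.
Separating and replacing $x$ by its real part, we find $x=x^*$ with
$\langle\theta,x\rangle>\langle\hat\sigma,x\rangle$ for all
$\sigma\in\Sigma_n$.

Write $x=q_n(b)$ with $b=b^*$. Lemma \ref{duality} gives
$\sigma^k\in CS_n(\cV_k)$ and self-adjoint $\alpha^k\in M_n$ with
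\[
b^k\le\alpha^k\otimes1,\qquad \Tr\alpha^k<\langle\sigma^k,b^k\rangle+1/k.
\]
The eigenvalues of $\alpha^k$ are at least $-\|b^k\|$, and their sum is at most
$n\|b^k\|+1$. So $(\alpha^k)$ is bounded and $\alpha=\lim_\cU\alpha^k$ exists.
The coordinate of $\alpha\otimes1-x$ at any index $\tau$ is
$\lim_\cU\tau^k_n(\alpha^k\otimes1-b^k)\ge0$. Thus $x\le\alpha\otimes1$, and
$\langle\theta,x\rangle\le\Tr\alpha\le\langle\hat\sigma,x\rangle$, a
contradiction.
\end{proof}

\begin{theorem}\label{complete}
Every $\dist_{NC}$-Cauchy sequence $(\cV_k)$ of quantized metric spaces
converges to a quantized metric space, namely the space $\cW$ above.
\end{theorem}

\begin{proof}
Let $\delta>0$. Every sufficiently large $m$ satisfies
$\dist_{NC}(\cV_m,\cV_k)<\delta$ for all $k\ge m$. Fix such an $m$, and for
$k\ge m$ choose a correspondence $C^k$ between $\cV_m$ and $\cV_k$ with
$\dis C^k<\delta$. Terms with $k<m$ play no role below. Let $C_n$ be the closure
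in $CS_n(\cV_m)\times CS_n(\cW)$ of
\[
\bigl\{\bigl(\lim_\cU\varphi^k,\hat\sigma\bigr):
(\varphi^k,\sigma^k)\in C_n^k\text{ for all }k\ge m\bigr\}.
\]
Its first projection is onto, as $\varphi^k$ can be held constant. Its second
projection is compact and contains every $\hat\sigma$, so it is onto by Lemma
\ref{dense}. Thus $C$ is a correspondence.

Suppose that $a=\lim_\cU a^k$ in $M_r(\bar\cV_m)$, that $b\in M_r(\cE)$, and
that $a^k$ and $b^k$ are $\delta$-partners for $C^k$. For the pairs
$(\varphi,\hat\sigma)$ displayed above, \eqref{joint} gives
\[
\|\varphi_r(a)-\hat\sigma_r(q_r(b))\|
=\lim_\cU\|\varphi_r^k(a^k)-\sigma_r^k(b^k)\|\le n^2\delta.
\]
The bound persists on the closure, so $a$ and $q_r(b)$ are $\delta$-partners for
$C$.

Given $a\in B_r(\cV_m)$, take $a^k=a$ and choose $\delta$-partners
$b^k\in B_r(\cV_k)$. They are bounded by \eqref{bounded}, so $a$ has the
$\delta$-partner $q_r(b)\in\bar B_r(\cW)$. Given $x\in B_r(\cW)$, take a lift
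$b$ with $b^k\in B_r(\cV_k)$ and choose $\delta$-partners $a^k\in B_r(\cV_m)$.
These are also bounded, so by Lemma \ref{compact} $x$ has the $\delta$-partner
$\lim_\cU a^k\in\bar B_r(\cV_m)$. Hence $\dis C\le\delta$.

Replacing each $x\in B_r(\cW)$ by its partner, we obtain
\[
D_{L_1}(\psi,\psi')\le D_{L_1}(\varphi,\varphi')+2\delta,
\qquad(\varphi,\psi),(\varphi',\psi')\in C_1.
\]
A finite $\delta$-net in $CS_1(\cV_m)$ therefore yields a finite $3\delta$-net
in $CS_1(\cW)$. Since $\cW$ does not depend on $\delta$, Lemma \ref{compact}
shows that it is a quantized metric space. Proposition \ref{formula} now
applies, and gives $\dist_{NC}(\cV_m,\cW)\le\delta$ for all sufficiently large
$m$.
\end{proof}

\end{document}
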